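\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}

\begin{document}

\title[Exact Borel subalgebras and idempotents]{A short proof that exact Borel
subalgebras pass to idempotent subalgebras and quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conde and K\"ulshammer proved that an exact Borel subalgebra $B$ of a
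standardly stratified algebra $A$ gives exact Borel subalgebras of $eAe$ and
$A/AeA$ for suitable idempotents $e$, and that regularity is inherited. We give
a short, elementary proof of their theorem in its full generality. The proof
consists in inducing the two modules $Be$ and $B/BeB$ and applying the
Eckmann--Shapiro lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cutting an algebra along an idempotent is a technique as old as Peirce's memoir
\cite{Pei81}. It trades an algebra $A$ for two smaller ones, the idempotent
subalgebra $eAe$ and the idempotent quotient $A/AeA$, which share out the
simple $A$-modules. The technique works particularly well for quasi-hereditary
algebras \cite{CPS88} and for standardly stratified algebras
\cite{CPS96,Dla96}. If $e$ respects the order on the simple modules, then both
pieces belong to the same class as $A$, and one can argue by induction.

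Verma modules arise from simple modules over a Borel subalgebra through an
exact induction functor. In \cite{Koe95}, Koenig modelled his definition of an
exact Borel subalgebra of a quasi-hereditary algebra on this fact. Over an
algebraically closed field, such subalgebras exist up to Morita equivalence by
work of Koenig, K\"ulshammer and Ovsienko \cite{KKO14}, which was extended to
standardly stratified algebras in \cite{BPS23,Got24}. Of special interest are
the homological and the regular ones \cite{BKK20}, for which induction is well
behaved on extension groups. Conde and K\"ulshammer showed in \cite{CK25} that
all these notions survive cutting along an idempotent. (For a counterpart
concerning Reedy algebras, see \cite[Proposition 4.7]{CDK24}.)

\begin{thm*}[Conde--K\"ulshammer]
Suppose that $B$ is an exact Borel subalgebra of a left or right standardly
stratified algebra $A$, and that $e$ is an idempotent of $B$ whose support in
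$B$ is a coideal. Then the natural maps $eBe\to eAe$ and $B/BeB\to A/AeA$ are
embeddings of exact Borel subalgebras. Both are homological if $B$ is
homological, and both are regular if $B$ is regular.
\end{thm*}

The proof in \cite{CK25} passes through costandard modules. It first determines
their restrictions to $B$, extending \cite[Theorem A]{Koe95}. From this it
deduces that $B\hookrightarrow A$ splits as a map of right $B$-modules,
extending the normality theorem of \cite{Con21}. It then establishes the
identity $AeB=AeA$ by comparing filtration multiplicities of right modules.
Finally, it treats extension groups with the homological theory of idempotent
ideals from \cite{APT92}.

The present article gives a proof that needs none of these four steps. We keep
from \cite{CK25} the plan of expressing the two new induction functors through
$A\otimes_B-$, and the identity $AeB=AeA$ as an intermediate goal. The rest is
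replaced by three observations.
\begin{itemize}
\item Inducing $Be$ gives $Ae$, so $e$ has the same support in $A$ as in $B$.
Inducing $B/BeB$ gives $A/AeB$, which is therefore killed by $e$. This says
that $AeB=AeA$.
\item The map $B/BeB\to A/AeA$ is injective because it is faithfully flat.
\item The maps on extension groups are induced by the unit
$Y\to A\otimes_BY$, so they can be computed over $B$. The two functors needed
to move between $B$, $eBe$ and $B/BeB$ are exact by a count of lengths.
\end{itemize}

We prove the detailed form \cite[Theorem 5.9]{CK25} of the theorem, over an
arbitrary field. In that form, $e$ may be any idempotent compatible with the
stratification, provided that $B$ satisfies a mild condition. For this reason
we also reprove the characterisation of compatible idempotents, which is the
other theorem in the introduction of \cite{CK25}. No result of \cite{CK25} is
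used. Beyond textbook material, we quote only two classical facts. Dlab's
description of right standardly stratified algebras lets us treat the left and
right cases together, and BGG reciprocity is needed for idempotents whose
support is not a coideal.

The article is organised as follows. Section \ref{sec:strat} fixes a common
notation for left and right standardly stratified algebras. Section
\ref{sec:idem} deals with the stratifications of $eAe$ and $A/AeA$ and with
compatible idempotents. Section \ref{sec:borel} recalls exact Borel subalgebras
and two general properties of exact induction functors. The main theorem is
proved in Section \ref{sec:main}, see Theorem \ref{thm:main}.

\subsection*{Notation and conventions}
Algebras and modules are finite-dimensional over a field $\Bbbk$, modules are
left modules, and $D=\Hom_\Bbbk(-,\Bbbk)$. As in \cite{CK25}, the simple
$A$-modules $L_\ii$ and their projective covers $P_\ii$ are labelled by the
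elements $\ii$ of a finite set $Q_0$. A superscript indicates the algebra when
it is not $A$. A \emphbf{coideal} of a poset is an upward closed subset.

The \emphbf{support} of an idempotent $e\in A$ is the set
$Q_0'=\{\ii\in Q_0\mid eL_\ii\neq0\}$. The following textbook facts are used
without comment.
\begin{itemize}
\item The functor $e(-)\cong\Hom_A(Ae,-)$ is exact. The simple $eAe$-modules
are the $eL_\jj$ with $\jj\in Q_0'$. The module $eL_\jj$ has projective cover
$eP_\jj$ and the same endomorphism algebra as $L_\jj$. The simple
$A/AeA$-modules are the $L_\ii$ with $\ii\notin Q_0'$, and their projective
covers are the $P_\ii/AeP_\ii$.
\item We have $M=AeM$ if and only if all simple quotients of $M$ have labels in
$Q_0'$, and $eN=0$ if and only if no composition factor of $N$ has its label in
$Q_0'$. Both properties pass to quotients and extensions, and $\Hom_A(M,N)=0$
for such $M$ and $N$.
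\item If $e'$ has the same support as $e$, then $\add Ae=\add Ae'$. Hence
$AeA=Ae'A$, and $eAe'\otimes_{e'Ae'}-$ is a Morita equivalence taking $e'M$ to
$eM$ for every $A$-module $M$.
\end{itemize}

\section{Standardly stratified algebras}\label{sec:strat}

Let $\unlhd$ be a partial order on $Q_0$. The \emphbf{standard module}
$\Delta_\ii$ is the largest quotient of $P_\ii$ whose radical has only
composition factors $L_\jj$ with $\jj\unlhd\ii$. Requiring $\jj\lhd\ii$ instead
gives the \emphbf{proper standard module} $\bar\Delta_\ii$. The costandard and
proper costandard modules $\nabla_\ii$ and $\bar\nabla_\ii$ are defined dually.

\begin{defn}
We call $(A,Q_0,\unlhd)$ \emphbf{left standardly stratified} if each
$\ker(P_\ii\to\Delta_\ii)$ is filtered by modules $\Delta_\jj$ with
$\jj\rhd\ii$. We call it \emphbf{right standardly stratified} if
$(A^{\op},Q_0,\unlhd)$ is left standardly stratified.
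\end{defn}

By a result of Dlab (\cite[Lemma 2.2]{Dla96}, see also \cite{ADL98}), $A$ is
right standardly stratified if and only if each $\ker(P_\ii\to\bar\Delta_\ii)$
is filtered by modules $\bar\Delta_\jj$ with $\jj\unrhd\ii$. Put
\[
(\Theta_\ii,\Theta_\ii^\vee)=
\begin{cases}
(\Delta_\ii,\bar\nabla_\ii)&\text{in the left case,}\\
(\bar\Delta_\ii,\nabla_\ii)&\text{in the right case.}
\end{cases}
\]
A left (resp.\ right) standardly stratified algebra then has the following two
properties, for all $\ii\in Q_0$.
\begin{enumerate}
\item[(S1)] The composition factors $L_\jj$ of $\rad\Theta_\ii$ satisfy
$\jj\unlhd\ii$ (resp.\ $\jj\lhd\ii$).
\item[(S2)] The kernel $K_\ii$ of $P_\ii\to\Theta_\ii$ is filtered by modules
$\Theta_\jj$ with $\jj\rhd\ii$ (resp.\ $\jj\unrhd\ii$).
\end{enumerate}
We fix such a filtration of each $K_\ii$. These properties characterise the
modules $\Theta_\ii$.

\begin{lem}\label{lem:recognise}
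Let $A$ be any algebra with labelling poset $(Q_0,\unlhd)$. Suppose that
non-zero quotients $M_\ii$ of the $P_\ii$ satisfy \textup{(S1)} and
\textup{(S2)} in place of the $\Theta_\ii$. Then $M_\ii\cong\Theta_\ii$ for all
$\ii$, and $A$ is left (resp.\ right) standardly stratified.
\end{lem}

\begin{proof}
By (S1), the map $P_\ii\to M_\ii$ factors through $\Theta_\ii$. The kernel of
$\Theta_\ii\to M_\ii$ is a submodule of $\rad\Theta_\ii$ and a quotient of
$\ker(P_\ii\to M_\ii)$. The label of a simple quotient of this kernel would
satisfy both the inequality in (S1) and the one in (S2). Hence the kernel is
zero.
\end{proof}

Let $A$ be standardly stratified, that is, left or right standardly stratified.
Then $A^{\op}$ is standardly stratified on the other side, and $D$ exchanges
the roles of $\Theta$ and $\Theta^\vee$. We have
$\Hom_A(\Theta_\jj,\Theta_\ii^\vee)=0$ for $\ii\neq\jj$, since a non-zero map
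forces $\ii\unlhd\jj\unlhd\ii$. From \emphbf{BGG reciprocity}
\cite[Theorem 2.5]{ADL98} we need the following statement: $\Theta_\ii$ occurs
in a given $\Theta$-filtration of $P_\jj$ if and only if
$[\Theta_\ii^\vee:L_\jj]\neq0$.\footnote{The two quoted results are stated for
total orders. For a partial order, pass to a total refinement. By Lemma
\ref{lem:recognise}, this does not change a family satisfying (S1) and (S2).
Reciprocity for $A$ and $A^{\op}$ then shows that the corresponding family over
the opposite algebra satisfies (S1) and (S2) for the original order.}

Two algebras that are standardly stratified on the same side are
\emphbf{equivalent} if their exact categories of $\Theta$-filtered modules are
equivalent.

\section{Compatible idempotents}\label{sec:idem}

In this section, $A$ is standardly stratified and $e\in A$ is an idempotent
with support $Q_0'$. Consider two conditions on $Q_0'$.
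\begin{enumerate}
\item[(C1)] For $\jj\in Q_0'$, all factors in the filtration of $K_\jj$ have
labels in $Q_0'$.
\item[(C2)] For $\ii\notin Q_0'$, no composition factor of $\Theta_\ii$ has its
label in $Q_0'$. In other words, $e\Theta_\ii=0$.
\end{enumerate}
By (S1) and (S2), every coideal of $(Q_0,\unlhd)$ satisfies both. The next
lemma is classical (cf.\ \cite{DR92,CPS96,AHLU00}), and we include the usual
argument.

\begin{lem}\label{lem:cut}
Assume \textup{(C1)}.
\begin{enumerate}[\upshape(a)]
\item The algebra $(eAe,Q_0',\unlhd)$ is standardly stratified on the same side
as $A$, with $\Theta^{eAe}_\jj=e\Theta_\jj$.
\end{enumerate}
Assume in addition \textup{(C2)}.
\begin{enumerate}[\upshape(a)]
\setcounter{enumi}{1}
\item We have $\Ext^1_A(\Theta_\jj,\Theta_\ii)=0$ for $\jj\in Q_0'$ and
$\ii\notin Q_0'$.
\item If $M$ has a $\Theta$-filtration, then $AeM$ is filtered by those of its
factors whose labels lie in $Q_0'$, and $M/AeM$ is filtered by the others.
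\item The algebra $(A/AeA,Q_0\setminus Q_0',\unlhd)$ is standardly stratified
on the same side as $A$, with $\Theta_\ii^{A/AeA}=\Theta_\ii$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $\jj\in Q_0'$, apply $e(-)$ to $0\to K_\jj\to P_\jj\to\Theta_\jj\to0$.
The quotients $e\Theta_\jj$ of $eP_\jj$ inherit (S1), and by (C1) they inherit
(S2). Now use Lemma \ref{lem:recognise}.

(b) We have $K_\jj=AeK_\jj$ and $e\Theta_\ii=0$. So
$\Hom_A(K_\jj,\Theta_\ii)=0$, and this group maps onto
$\Ext^1_A(\Theta_\jj,\Theta_\ii)$.

(c) By (b), a factor labelled in $Q_0'$ can be swapped with a factor labelled
outside $Q_0'$ that lies directly below it. Repeating this, we get a submodule
$N$ filtered by the factors of the first kind, with $M/N$ filtered by those of
the second kind. Then $N=AeN$ and $e(M/N)=0$, so $N=AeM$.

(d) For $\ii\notin Q_0'$ we have $eP_\ii=eK_\ii$. So $\Theta_\ii$ is a quotient
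of $P_\ii/AeP_\ii$ with kernel $K_\ii/AeK_\ii$. Apply (c) to $K_\ii$ and use
Lemma \ref{lem:recognise}.
\end{proof}

Lemma \ref{lem:cut} is all we need for coideals. To go beyond them, we use the
terminology of \cite{CK25}.

\begin{defn}
The idempotent $e$ is \emphbf{compatible} with $A$ if the $A$-modules $A/AeA$
and $D(A/AeA)$ have a $\Theta$-filtration and a $\Theta^\vee$-filtration,
respectively. The \emphbf{essential order} on $Q_0$ is generated by declaring
$\jj$ to be below $\ii$ whenever $L_\jj$ is a composition factor of
$\Theta_\ii$ or of $\Theta_\ii^\vee$.
\end{defn}

\begin{thm}[Conde--K\"ulshammer]\label{thm:compatible}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The set $Q_0'$ satisfies \textup{(C1)} and \textup{(C2)}.
\item The set $Q_0'$ is a coideal of the essential order.
\item The idempotent $e$ is compatible with $A$.
\end{enumerate}
In the left standardly stratified case, they are also equivalent to:
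\begin{enumerate}[\upshape(i)]
\setcounter{enumi}{3}
\item The ideal $AeA$ belongs to a chain
$0=J_0\subset\dots\subset J_n=A$ of idempotent ideals in which every
$J_k/J_{k-1}$ is a direct sum of standard modules.
\end{enumerate}
When they hold, $eAe$ and $A/AeA$ are standardly stratified on the same side as
$A$.
\end{thm}

\begin{proof}
The last assertion is Lemma \ref{lem:cut}. By reciprocity, (C1) is equivalent
to the dual of (C2), namely
\begin{enumerate}
\item[(C1$'$)] $e\Theta_\ii^\vee=0$ for all $\ii\notin Q_0'$.
\end{enumerate}
Conditions (C1$'$) and (C2) together restate (ii). So (i)$\Leftrightarrow$(ii),
and (i) holds for $A$ exactly when it holds for $A^{\op}$. Lemma
\ref{lem:cut}(c) for the regular modules of $A$ and $A^{\op}$ now gives
(i)$\Rightarrow$(iii).

(iii)$\Rightarrow$(i). Let $\ii\notin Q_0'$. Since $A/AeA$ maps onto $L_\ii$,
so does some factor of its $\Theta$-filtration. This factor must be
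$\Theta_\ii$, so $e\Theta_\ii=0$. This proves (C2), and (C1$'$) follows dually.

(ii)$\Rightarrow$(iv). Take a chain
$\varnothing=U_0\subset\dots\subset U_n=Q_0$ of coideals of the essential order
which passes through $Q_0'$ and adds one label at a time. Let $J_k=Af_kA$,
where $f_k$ is an idempotent with support $U_k$. Then $Af_{k-1}J_k=J_{k-1}$.
Apply Lemma \ref{lem:cut}(c) first to $f_k$ and $M=A$, and then to $f_{k-1}$
and $M=J_k$. This shows that $J_k/J_{k-1}$ is filtered by copies of a single
$\Delta_\ii$. The filtration splits, because $\Hom_A(K_\ii,\Delta_\ii)=0$ by
(S1) and (S2).

(iv)$\Rightarrow$(i). The module $A/AeA$ is $\Delta$-filtered, which gives (C2)
as above. If $J_k\subseteq AeA$, then $J_k=J_k^2=AeJ_k$, so the standard
summands of $J_k/J_{k-1}$ have labels in $Q_0'$. Hence
$\Hom_A(AeA,\bar\nabla_\ii)=0$ for $\ii\notin Q_0'$. As $Ae$ is a direct
summand of $AeA$, (C1$'$) follows.
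\end{proof}

\section{Exact Borel subalgebras}\label{sec:borel}

We use the definitions of \cite[Section 4]{CK25}.

\begin{defn}
A unital subalgebra $B$ of a standardly stratified algebra $(A,Q_0,\unlhd)$ is
an \emphbf{exact Borel subalgebra} if it has the following properties.
\begin{enumerate}
\item[(B1)] The functor $A\otimes_B-$ is exact.
\item[(B2)] The simple $B$-modules are labelled by $Q_0$, and $(B,Q_0,\unlhd)$
is standardly stratified on the same side as $A$, with $\Theta_\ii^B=L_\ii^B$.
\item[(B3)] $A\otimes_BL_\ii^B\cong\Theta_\ii$ for all $\ii$.
\item[(B4)] $\dim\End_B(L_\ii^B)=\dim\End_A(L_\ii)$ for all $\ii$.
\end{enumerate}
Induction yields maps
\[
\varphi^n_{X,Y}\colon\Ext_B^n(X,Y)\longrightarrow
\Ext^n_A(A\otimes_BX,A\otimes_BY).
\]
The subalgebra is \emphbf{homological} if, for all $B$-modules $X$ and $Y$,
these maps are surjective for $n=1$ and bijective for $n\geq2$. It is
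\emphbf{regular} if they are bijective for all $n\geq1$ and all simple $X$ and
$Y$.
\end{defn}

By (B1) and (B3), induction turns a composition series of a $B$-module into a
$\Theta$-filtration with the same labels.

Recall the Eckmann--Shapiro lemma. If $F$ is left adjoint to $G$ and both are
exact functors between module categories, then $F$ preserves projective
resolutions. So adjunction gives isomorphisms
\begin{equation}\label{eq:shapiro}
\Ext^n(FX,M)\cong\Ext^n(X,GM)\qquad(n\geq0),
\end{equation}
natural in $M$. Both parts of the next lemma are standard. Part (a) is the
usual property of faithfully flat maps, and adjunction arguments like (b) are
familiar from the theory of bocses (cf.\ \cite{BB91,BKK20}).

\begin{lem}\label{lem:flat}
Let $B\to A$ be any algebra homomorphism for which $A\otimes_B-$ is exact.
\begin{enumerate}[\upshape(a)]
\item If $A\otimes_BL\neq0$ for all simple $B$-modules $L$, then $B\to A$ is
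injective.
\item Let $\eta_Y\colon Y\to A\otimes_BY$ be the unit $y\mapsto1\otimes y$.
Under \eqref{eq:shapiro}, the map $\varphi^n_{X,Y}$ becomes
$\Ext_B^n(X,\eta_Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K$ be the kernel. The map $A\otimes_BK\to A\otimes_BB=A$ is both
injective and zero. So $A\otimes_BK=0$, and by exactness $K$ has no composition
factors.

(b) Let $P_\bullet$ be a projective resolution of $X$. The map
$\varphi^n_{X,Y}$ sends the class of $f\colon P_n\to Y$ to the class of
$A\otimes_Bf$, and the adjoint of $A\otimes_Bf$ is $\eta_Y\circ f$.
\end{proof}

\section{Exact Borel subalgebras and compatible idempotents}\label{sec:main}

Let $B$ be an exact Borel subalgebra of a standardly stratified algebra
$(A,Q_0,\unlhd)$. Let $e\in B$ be an idempotent, and let $Q_0'$ be its support
\emph{in $B$}. Write
\[
\bar B=B/BeB,\qquad \bar A=A/AeA,\qquad l=Be\otimes_{eBe}-.
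\]
The modules $\Theta_\ii^B$ are simple. So (C2) is automatic for $B$, and (C1)
for $B$ says that
\begin{equation}\label{eq:star}
\text{all composition factors of $Be$ have labels in $Q_0'$.}\tag{$*$}
\end{equation}

\begin{lem}\label{lem:key}
Assume \eqref{eq:star}.
\begin{enumerate}[\upshape(a)]
\item The functors $l$ and $\bar B\otimes_B-$ are exact, and
$l(eL_\jj^B)\cong L_\jj^B$ for $\jj\in Q_0'$.
\item The support of $e$ in $A$ is $Q_0'$.
\item If $Q_0'$ satisfies \textup{(C2)} for $A$, then $AeB=AeA$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both functors are right exact, so it suffices to see that the lengths of
their values are additive on short exact sequences. Let $Y$ be an $eBe$-module
and $X$ a $B$-module. Both $lY$ and $BeX$ are quotients of sums of copies of
$Be$, so their composition factors have labels in $Q_0'$. Hence $lY$ has the
same length as $e(lY)\cong Y$. In particular, $l(eL_\jj^B)$ is simple and must
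be $L_\jj^B$. Likewise, since $e$ kills $\bar B\otimes_BX=X/BeX$, the length of
this module is the number of composition factors of $X$ labelled outside
$Q_0'$.

(b) The module $Ae\cong A\otimes_BBe$ is filtered by modules $\Theta_\jj$ with
$\jj\in Q_0'$. It also maps onto each such $\Theta_\jj$, because $Be$ maps onto
$L_\jj^B$. So its simple quotients are exactly the $L_\jj$ with $\jj\in Q_0'$.

(c) The module $A/AeB\cong A\otimes_B\bar B$ is filtered by modules
$\Theta_\ii$ with $\ii\notin Q_0'$. By (b) and (C2), it is killed by $e$. Thus
$eA\subseteq AeB$, and so $AeA=AeB$.
\end{proof}

\begin{prop}\label{prop:sub}
Assume that $Q_0'$ satisfies \textup{(C1)} for $B$ and for $A$. Then $eBe$ is
an exact Borel subalgebra of $(eAe,Q_0',\unlhd)$. It is homological (resp.\
regular) if $B$ is.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:key}(b) and \ref{lem:cut}(a), the algebras $eAe$ and $eBe$
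are standardly stratified, with $\Theta$-modules $e\Theta_\jj$ and $eL_\jj^B$
for $\jj\in Q_0'$. This gives (B2), and (B4) is inherited. Since
$A\otimes_BBe\cong Ae$, there is a natural isomorphism
\begin{equation}\label{eq:sub}
eAe\otimes_{eBe}Y\cong e(A\otimes_BlY)
\end{equation}
for $eBe$-modules $Y$. By Lemma \ref{lem:key}(a), the right-hand side is exact
in $Y$ and takes $eL_\jj^B$ to $e\Theta_\jj$. This proves (B1) and (B3).

Under \eqref{eq:sub}, the unit $Y\to eAe\otimes_{eBe}Y$ is the image of
$\eta_{lY}$ under $e(-)$. Applying \eqref{eq:shapiro} to $l$ and its right
adjoint $e(-)$, we get
\[
\Ext^n_{eBe}(X,e\eta_{lY})\cong\Ext^n_B(lX,\eta_{lY})
\]
for all $eBe$-modules $X$ and $Y$. By Lemma \ref{lem:flat}(b), the map
$\varphi^n_{X,Y}$ for $eBe\subseteq eAe$ is therefore isomorphic to the map
$\varphi^n_{lX,lY}$ for $B\subseteq A$. As $l$ preserves simple modules, the
last claim follows.
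\end{proof}

\begin{prop}\label{prop:quot}
Assume that $Q_0'$ satisfies \textup{(C1)} and \textup{(C2)} for $B$ and for
$A$. Then $\bar B\to\bar A$ embeds $\bar B$ as an exact Borel subalgebra of
$(\bar A,Q_0\setminus Q_0',\unlhd)$. It is homological (resp.\ regular) if $B$
is.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:key}(b) and \ref{lem:cut}(d), the algebras $\bar A$ and
$\bar B$ are standardly stratified, with $\Theta$-modules $\Theta_\ii$ and
$L_\ii^B$ for $\ii\notin Q_0'$. This gives (B2), and (B4) is inherited. By
Lemma \ref{lem:key}(c), we have $\bar A=A/AeB\cong A\otimes_B\bar B$ as
$A$-$\bar B$-bimodules. So there is a natural isomorphism
\begin{equation}\label{eq:quot}
\bar A\otimes_{\bar B}Y\cong A\otimes_BY
\end{equation}
for $\bar B$-modules $Y$. This proves (B1) and (B3), and Lemma
\ref{lem:flat}(a) then shows that $\bar B\to\bar A$ is injective.

Under \eqref{eq:quot}, the unit $Y\to\bar A\otimes_{\bar B}Y$ is $\eta_Y$. The
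functor $\bar B\otimes_B-$ is exact by Lemma \ref{lem:key}(a), it fixes
$\bar B$-modules, and its right adjoint is inflation. So \eqref{eq:shapiro}
gives
\[
\Ext^n_{\bar B}(X,\eta_Y)\cong\Ext^n_B(X,\eta_Y)
\]
for all $\bar B$-modules $X$ and $Y$. By Lemma \ref{lem:flat}(b), the map
$\varphi^n_{X,Y}$ for $\bar B\subseteq\bar A$ is isomorphic to the map
$\varphi^n_{X,Y}$ for $B\subseteq A$, and the last claim follows.
\end{proof}

Coideals satisfy (C1) and (C2) for both algebras, so the theorem of the
introduction is now proved. Its detailed form starts from an idempotent of $A$
and allows more general supports.

\begin{thm}[Conde--K\"ulshammer]\label{thm:main}
Let $(A,Q_0,\unlhd)$ be left or right standardly stratified with exact Borel
subalgebra $B$, and let $e\in A$ be an idempotent with support $Q_0'$. Suppose
that at least one of the following holds.
\begin{enumerate}[\upshape(1)]
\item The set $Q_0'$ is a coideal of $(Q_0,\unlhd)$.
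\item The idempotent $e$ is compatible with $A$, and
$\Ext_B^1(L_\jj^B,L_\ii^B)\neq0$ implies
$\Ext_A^1(\Theta_\jj,\Theta_\ii)\neq0$ for all $\ii,\jj\in Q_0$.
\end{enumerate}
Let $e'\in B$ be any idempotent whose support in $B$ is $Q_0'$. Then:
\begin{enumerate}[\upshape(a)]
\item $e'$ is compatible with $B$, and $A(Be'B)=Ae'A=AeA$;
\item $e'Be'$ is an exact Borel subalgebra of the standardly stratified algebra
$(e'Ae',Q_0',\unlhd)$, which is equivalent to $(eAe,Q_0',\unlhd)$;
\item the natural map embeds $B/Be'B$ as an exact Borel subalgebra of the
standardly stratified algebra $(A/AeA,Q_0\setminus Q_0',\unlhd)$;
\item if $B$ is homological (resp.\ regular), then so are $e'Be'$ and $B/Be'B$.
\end{enumerate}
\end{thm}

\begin{proof}
We claim that $Q_0'$ satisfies (C1) and (C2) for both algebras. In case (1)
this is clear. In case (2) it holds for $A$ by Theorem \ref{thm:compatible}.
Lemma \ref{lem:cut}(b) and the hypothesis then give
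$\Ext^1_B(L_\jj^B,L_\ii^B)=0$ for $\jj\in Q_0'$ and $\ii\notin Q_0'$. The top
of $Be'$ has its labels in $Q_0'$, so by induction the same is true of every
radical layer. This is \eqref{eq:star} for $e'$, and the claim follows.

By Theorem \ref{thm:compatible}, $e'$ is compatible with $B$. By Lemma
\ref{lem:key}, $e'$ has support $Q_0'$ in $A$ and $Ae'B=Ae'A$. Thus $e$ and
$e'$ have the same support in $A$. So $AeA=Ae'A$, and there is a Morita
equivalence between $e'Ae'$ and $eAe$ taking $e'\Theta_\jj$ to $e\Theta_\jj$.
By Lemma \ref{lem:cut}(a), these standardly stratified algebras are equivalent.
The remaining assertions are Propositions \ref{prop:sub} and \ref{prop:quot}
for $e'$.
\end{proof}

\begin{rmk}
In the text of \cite[Theorem 5.9]{CK25} that we follow, the index sets $Q_0'$
and $Q_0\setminus Q_0'$ are interchanged, and both extension groups in (2) are
printed as $\Ext_B$. We have stated the version that the proof given there
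establishes. Note that every regular $B$ satisfies the condition on extensions
in (2).
\end{rmk}

\begin{rmk}
Propositions \ref{prop:sub} and \ref{prop:quot} also cover the sharper
statements \cite[Propositions 5.4 and 5.8]{CK25}. Their filtration hypotheses
imply ours, by the proof of (iii)$\Rightarrow$(i) in Theorem
\ref{thm:compatible}. Moreover, the hypothesis on $A$ in Proposition
\ref{prop:sub} can be dropped. Under \eqref{eq:star}, the module $Ae$ is
filtered by modules $\Theta_\jj$ with $\jj\in Q_0'$. Hence
$e\Theta_\ii^\vee\cong\Hom_A(Ae,\Theta_\ii^\vee)=0$ for $\ii\notin Q_0'$, which
is (C1$'$).
\end{rmk}

\begin{thebibliography}{AHLU00}

\bibitem[ADL98]{ADL98} I.~\'Agoston, V.~Dlab and E.~Luk\'acs, \emph{Stratified
algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{20} (1998), 22--28.

\bibitem[AHLU00]{AHLU00} I.~\'Agoston, D.~Happel, E.~Luk\'acs and L.~Unger,
\emph{Standardly stratified algebras and tilting}, J. Algebra \textbf{226}
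(2000), 144--160.

\bibitem[APT92]{APT92} M.~Auslander, M.~I.~Platzeck and G.~Todorov,
\emph{Homological theory of idempotent ideals}, Trans. Amer. Math. Soc.
\textbf{332} (1992), 667--692.

\bibitem[BB91]{BB91} W.~L.~Burt and M.~C.~R.~Butler, \emph{Almost split
sequences for bocses}, CMS Conf. Proc. \textbf{11} (1991), 89--121.

\bibitem[BKK20]{BKK20} T.~Brzezi\'nski, S.~Koenig and J.~K\"ulshammer,
\emph{From quasi-hereditary algebras with exact Borel subalgebras to directed
bocses}, Bull. Lond. Math. Soc. \textbf{52} (2020), 367--378.

\bibitem[BPS23]{BPS23} R.~Bautista, E.~P\'erez and L.~Salmer\'on,
\emph{Homological systems and bocses}, J. Algebra \textbf{617} (2023),
192--274.

\bibitem[CDK24]{CDK24} T.~Conde, G.~Dalezios and S.~Koenig, \emph{Triangular
decompositions: Reedy algebras and quasi-hereditary algebras},
arXiv:2411.12912.

\bibitem[CK25]{CK25} T.~Conde and J.~K\"ulshammer, \emph{Exact Borel
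subalgebras, idempotent quotients and idempotent subalgebras},
arXiv:2503.10461.

\bibitem[Con21]{Con21} T.~Conde, \emph{All exact Borel subalgebras and all
directed bocses are normal}, J. Algebra \textbf{579} (2021), 106--113.

\bibitem[CPS88]{CPS88} E.~Cline, B.~Parshall and L.~Scott,
\emph{Finite-dimensional algebras and highest weight categories}, J. Reine
Angew. Math. \textbf{391} (1988), 85--99.

\bibitem[CPS96]{CPS96} E.~Cline, B.~Parshall and L.~Scott, \emph{Stratifying
endomorphism algebras}, Mem. Amer. Math. Soc. \textbf{124} (1996), no.~591.

\bibitem[Dla96]{Dla96} V.~Dlab, \emph{Quasi-hereditary algebras revisited},
An. \c{S}tiin\c{t}. Univ. Ovidius Constan\c{t}a Ser. Mat. \textbf{4} (1996),
43--54.

\bibitem[DR92]{DR92} V.~Dlab and C.~M.~Ringel, \emph{The module theoretical
approach to quasi-hereditary algebras}, London Math. Soc. Lecture Note Ser.
\textbf{168} (1992), 200--224.

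\bibitem[Got24]{Got24} Y.~Goto, \emph{Generalizations of the relationship
between quasi-hereditary algebras and directed bocses}, arXiv:2202.00385.

\bibitem[KKO14]{KKO14} S.~Koenig, J.~K\"ulshammer and S.~Ovsienko,
\emph{Quasi-hereditary algebras, exact Borel subalgebras,
$A_\infty$-categories and boxes}, Adv. Math. \textbf{262} (2014), 546--592.

\bibitem[Koe95]{Koe95} S.~Koenig, \emph{Exact Borel subalgebras of
quasi-hereditary algebras, I}, Math. Z. \textbf{220} (1995), 399--426.

\bibitem[Pei81]{Pei81} B.~Peirce, \emph{Linear associative algebra}, Amer. J.
Math. \textbf{4} (1881), 97--229.

\end{thebibliography}

\end{document}
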